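\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\uphar}{\mathbin{\upharpoonright}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\AD}{\mathsf{AD}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Lp}{Lp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\cl}{cl}

\title{Diagonal games, one Woodin cardinal at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Gappo and M\"uller that characterizes determinacy of diagonal games by a mouse and by a generalized Solovay model. The main tool is a zero--one law for chains of countable elementary submodels. It reduces both the construction and the iterability of the mouse to the standard theory of suitable premice with one Woodin cardinal.
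\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Determinacy hypotheses for definable games are often equivalent to the existence of particular mice. For games of length $\omega$, this is due to Martin and Harrington at the analytic level, and to Neeman and Woodin at the projective levels (see \cite{MSW}). For games of fixed countable length, Neeman \cite{Nee} proved determinacy from mice with countably many Woodin cardinals, and Trang and Woodin \cite{Thesis} proved converses by way of generalized Solovay models. Gappo and M\"uller \cite{GM} then found the first such equivalence for a game whose length is decided by the players. This paper gives a simpler proof of their theorem. We first recall the notions in its statement.

For $x\in\R=\omega^\omega$, let $\|x\|$ be the order type of the well-order coded by $x$, and $0$ if $x\notin\WO$. In the \emph{diagonal game} $G_\Delta(A)$, round $\beta$ consists of $\omega$ alternating moves in $\mathbb N$ and produces a real $x_\beta$. Play stops at the least $\alpha>0$ with $\alpha=\sup_{\beta<\alpha}(1+\|x_\beta\|)$, and Player I wins if $\vec x=\langle x_\beta\mid\beta<\alpha\rangle\in A$. Put
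\[
\eta_0=0,\qquad \eta_1=1,\qquad \eta_{k+1}=\sup\{1+\|x_\beta\|\mid\beta<\eta_k\}\quad(k\geq1).
\]
Then $\alpha=\sup_k\eta_k$. We call $\vec x\uphar[\eta_k,\eta_{k+1})$ the $k$-th \emph{block} of the run. The earlier blocks provide an enumeration of the next one, so each block has a canonical real code. Interleaving these gives the code $\lceil\vec x\rceil$ of the run. We use two properties of the coding.
\begin{itemize}
\item[(C1)] $\lceil\vec x\rceil\uphar k$ is computed from $\vec x\uphar\eta_k$, absolutely for transitive models of $\mathsf{ZFC}$.
\item[(C2)] From $\lceil\vec x\rceil$ one recovers in a Borel way a well-order of type $\alpha$, the reals attached to its points, and the points $\eta_k$.
\end{itemize}
A payoff set is in a pointclass \emph{in the codes} if it is $\{\vec x\mid\lceil\vec x\rceil\in A^*\}$ for some $A^*$ in that pointclass.

For $\alpha<\omega_1$, the \emph{$\alpha$-Solovay game} has $\omega^{1+\alpha}$ alternating moves in $\R$. Its outcome lists, for $\eta<\omega^\alpha$, the set of reals played before move $\omega\cdot(1+\eta)$. Let $\F_\alpha$ consist of those $Z\subseteq[\wp_{\omega_1}(\R)]^{\omega^\alpha}$ into which Player II can force the outcome. The Solovay-type model is
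\[
\Sol=L(\R,\mu_{<\omega_1})=L(\R)[\{(\alpha,Z)\mid\alpha<\omega_1,\ Z\in\F_\alpha\}],
\]
always taken with this predicate, and $\mu_\alpha=\F_\alpha\cap\Sol$. Its \emph{sharp exists} if it has a nontrivial elementary self-embedding with critical point above $\Theta^{\Sol}$. By the usual arguments, this holds exactly when there is a club class of indiscernibles for $(\Sol,x)_{x\in\R}$ which generates $\Sol$ together with the reals.

Iterability refers to normal trees throughout. This is the form of iterability constructed in \cite{GM}; neither that paper nor this one builds a strategy for arbitrary stacks.

\begin{thm}[Gappo--M\"uller \cite{GM}]\label{main}
The following are equivalent over $\mathsf{ZFC}$.
\begin{enumerate}
\item Some $\omega_1$-iterable active premouse has a limit $\lambda$ of Woodin cardinals such that its Woodin cardinals below $\lambda$ have order type $\lambda$.
\item $G_\Delta(A)$ is determined whenever $A$ is ${<}\omega^2$-$\mathbf\Pi^1_1$ in the codes.
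\item $\Sol$ satisfies $\AD$ and ``$\mu_\alpha$ is an ultrafilter for every $\alpha<\omega_1$,'' and the sharp for $\Sol$ exists.
\end{enumerate}
\end{thm}

For (1)$\Rightarrow$(2) we use Neeman's theorem on games of fixed length, as \cite{GM} does, but one rank function serves both players. For (2)$\Rightarrow$(3), one game computes the sharp directly, and $\AD$ and the ultrafilter property are read off from it. This replaces the model existence games, the minimal counterexample, and the Harrington-style argument of \cite{GM}.

The main simplification is in (3)$\Rightarrow$(1). The proof in \cite{GM} uses a derived model theorem for $\Sol$, its converse via measures on sequences of degrees, $\Sigma_1$-reflection in $\Sol$, a theory of $A$-iterability for premice with $\lambda$ Woodin cardinals, and a self-justifying system. We need none of these. We stack suitable premice, each with one Woodin cardinal, along a chain of elementary submodels. A zero--one law shows that the theory of the stack does not depend on the chain. We can therefore choose the chain \emph{while an iteration is being played}, so that the stack absorbs the iterate.

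No lemma of \cite{GM} is used. Besides basic facts on sharps and iteration trees, we quote Theorems \ref{neeman}, \ref{structure}, \ref{onewoodin} and \ref{background}. These are general results that mention neither diagonal games nor Solovay measures. The proofs of Theorems \ref{structure} and \ref{onewoodin} do use scales and reflection, but we do not have to redo that theory for $\Sol$.

Several ideas come from earlier work. The auxiliary ordinals of Section \ref{sec:det} and the boundedness argument of Section \ref{sec:sol} are Martin's. Playing a chain of submodels against a strategy, and the associated tail filters, appear in \cite{Thesis,GM}. The zero--one law is a form of the Prikry lemma combined with Mathias' genericity criterion. Stacking the results of comparisons and taking limits of branches are ideas of Woodin (see \cite[Section 6]{StW} and \cite[Section 5.4]{CMI}), and both are used in \cite{GM}.

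\section{Determinacy of the diagonal game from a mouse}\label{sec:det}

\begin{thm}\label{onetwo}
In Theorem \ref{main}, (1) implies (2).
\end{thm}

Let $\mathcal M$ witness (1). We may take $\mathcal M$ countable and $\lambda$ least, so that $\lambda$ is below the critical point of the top extender. Then $M=L[\mathcal M|\lambda]$ is $\omega_1$-iterable and has a sharp. Fix a strategy for $M$, and write $\lambda$ also for the images of $\lambda$.

An \emph{extension} is a model $N=M'[g]$, where $M'$ is a non-dropping iterate of $M$ by a countable tree, and $g\in V$ is $M'$-generic for the collapse of an ordinal below $\lambda$ that bounds the generators of the tree. In $N$, the Woodin cardinals below $\lambda$ still have order type $\lambda$. The uncountable cardinals of $V$ are fixed by countable iterations, and they are Silver indiscernibles for $N$ over $V_\lambda^N$. In particular they are \emph{remarkable}: if $\vec c<\vec d$ and a term satisfies $t(\vec c,\vec d)<\min\vec d$, then its value does not depend on $\vec d$.

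\begin{thm}[Neeman {\cite[Theorem 2A.2]{Nee}}]\label{neeman}
There is a formula $\phi$ with the following property. Let $N$ be an extension, let $1\leq\theta<\omega_1^N$, and let $\delta$ be the Woodin cardinal of $N$ with exactly $\theta$ Woodin cardinals below it. Let $\dot A\in N$ be a $\Col(\omega,\delta)$-name for a subset of $\R^\theta$.

If $N\models\phi[\theta,\dot A]$, then Player I has a strategy for $\theta$ rounds that produces, along with the play $\vec y$, a countable iteration $j\colon N\to N'$ below $\delta$ and an $N'$-generic $h\subseteq\Col(\omega,j(\delta))$ with $\vec y\in j(\dot A)[h]$. Otherwise Player II has such a strategy with $\vec y\in N'[h]\setminus j(\dot A)[h]$.
\end{thm}

This is Neeman's theorem with his second name taken to be the complement of $\dot A$, in the form in which it is applied to premice. The trees in its proof are normal and lie in successive intervals between Woodin cardinals. So they continue the normal tree leading to $N$, and $N'[h]$ is again an extension. The case where $\theta=1$ and $\dot A$ names $\R$ shows that every real lies in some extension.

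\begin{proof}[Proof of Theorem \ref{onetwo}]
Let $A^*$ give the payoff in the codes. There are $m<\omega$ and linear orders $<^y_\beta$ of $\omega$, for $y\in\R$ and $\beta<\omega\cdot m$, such that:
\begin{itemize}
\item $0$ is the largest element of $<^y_\beta$;
\item the restriction of $<^y_\beta$ to $i+1$ depends only on $y\uphar i$;
\item $y\in A^*$ if and only if some $<^y_\beta$ is ill-founded and the least such $\beta$ is odd.
\end{itemize}
Fix an extension $N_0$ containing a real $w$ that codes these orders. Player I \emph{owns} the even $\beta$ and Player II the odd ones. Let $u_n=\aleph_{\omega_1\cdot n}$. For $\omega\cdot n\leq\beta<\omega\cdot(n+1)$, call $(u_n,u_{n+1})$ the \emph{interval of $\beta$}. List all pairs $(\beta,i)$ as $(\beta_k,i_k)$, $k<\omega$, so that $(\beta,i)$ precedes $(\beta,i+1)$ and $(\beta,0)$ precedes $(\beta+1,0)$.

In the auxiliary game the players play $G_\Delta$, with each empty block replaced by a dummy round. After block $k$, the owner of $\beta_k$ plays an ordinal $f_{\beta_k}(i_k)$ below the top of the interval of $\beta_k$. It is \emph{legal} if it keeps $f_{\beta_k}$ order preserving for $<^y_{\beta_k}$, where $y=\lceil\vec x\rceil$. This makes sense by (C1). A \emph{position} consists of finitely many blocks, each followed by a legal ordinal.

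We define ranks of positions in extensions. Let $p\in N$ be a position whose next block has length $\theta$; note that $\theta<\omega_1^N$. Let $\dot A_{p,\gamma}$ be the canonical name for the set of $\vec y\in\R^\theta$ such that
\begin{quote}
some legal ordinal (if I is to play it), or every legal ordinal (if II is), extends $p^\frown\vec y$ to a position of rank less than $\gamma$.
\end{quote}
The \emph{rank} of $p$ is the least $\gamma$ with $N\models\phi[\theta,\dot A_{p,\gamma}]$, if there is one. This is a recursion on $\gamma$, carried out for the forcing relations of all collapses below $\lambda$ at once. So rank is defined in all extensions by one formula with parameters $w,u_1,\dots,u_m$.

Say that $p$ \emph{favors} I if it has a rank, and favors II otherwise. In the first case let $\dot A(p)=\dot A_{p,\gamma}$ for $\gamma$ the rank of $p$. In the second let $\dot A(p)$ be the eventual value of $\dot A_{p,\gamma}$, which exists by Replacement. If $p$ favors $X$, then Theorem \ref{neeman} for $\dot A(p)$ lets $X$ play the next block $\vec y$ so that, in $N'[h]$:
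\begin{itemize}
\item[$(*)$] some legal ordinal (if $X$ is to play it), or every legal ordinal (if not), extends $j(p)^\frown\vec y$ to a position that favors $X$ and, if $X=\mathrm I$, has smaller rank than $j(p)$.
\end{itemize}

Let $X$ be the player favored by the empty position in $N_0$. We describe a strategy for $X$ in $G_\Delta(A)$. An \emph{assignment} at step $k$ gives a cardinal in the interval of $\beta$ to each of the opponent's pairs $(\beta,i)$ among the first $k$ pairs. These cardinals must be ordered first by $\beta$ and then by $<^y_\beta$.

After $k$ blocks, $X$ has an extension $N_k$ and, for every assignment $e$, a position $p_k(e)\in N_k$ that favors $X$. Its blocks are the actual ones, and the opponent's ordinals in it are given by $e$. It is defined from $e$, the $u_n$ and a parameter in $V_\lambda^{N_k}$, uniformly in $e$. By indiscernibility, $\dot A(p_k(e))$ does not depend on $e$. So $X$ can play one block that achieves $(*)$ for all $e$. Let $N_{k+1}=N'[h]$. Obtain $p_{k+1}(e)$ by adding the ordinal given by $e$ if it is the opponent's turn, and the least ordinal as in $(*)$ otherwise.

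Consider a run by this strategy, with code $y$. The trees form one countable normal tree, so the direct limit of the iterates is well-founded. We identify all ordinals played, and all ranks, with their images in this limit.

\begin{claim}
Suppose that $X$ owns $\beta$ and that $<^y_{\beta'}$ is well-founded for every $\beta'<\beta$ owned by the opponent. Then $<^y_\beta$ is well-founded.
\end{claim}
\begin{proof}
Choose correctly ordered cardinals for all of the opponent's pairs $(\beta',i)$ with $\beta'<\beta$. They are bounded below the top of the interval of $\beta$. So at each step some assignment agrees with this choice, and we consider only such assignments.

When $f_\beta(0)$ is played, no cardinal in the interval of $\beta$ has yet been assigned to any $\beta'>\beta$. Since $f_\beta(0)$ is below the top of that interval, remarkability puts it below every cardinal ever assigned to a $\beta'>\beta$. The same holds for each $f_\beta(i)\leq f_\beta(0)$. By remarkability again, $f_\beta(i)$ does not depend on the assignment. So $f_\beta$ embeds $<^y_\beta$ into the ordinals.
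\end{proof}

Thus the least $\beta$ with $<^y_\beta$ ill-founded, if there is one, belongs to the opponent. If $X=\mathrm{II}$, then $y\notin A^*$. If $X=\mathrm I$, then there is such a $\beta$. Otherwise one choice of cardinals would give an assignment at every step, and the corresponding ranks would descend infinitely. So $y\in A^*$.
\end{proof}

\section{The Solovay-type model from determinacy of the diagonal game}\label{sec:sol}

\begin{thm}\label{twothree}
In Theorem \ref{main}, (2) implies (3).
\end{thm}

\subsection{Chains}

Fix a large regular $\chi$ and a well-order $\lhd$ of $V_\chi$.

\begin{dfn}
A \emph{chain} is a countable sequence $\vec H$ of countable elementary submodels of $(V_\chi,\in,\lhd)$ such that $\vec H\uphar\xi\in H_\xi$ for all $\xi$. Its \emph{trace} is the sequence $\vec\sigma$ with $\sigma_\xi=\R\cap H_\xi$.
\end{dfn}

From now on we record the outcome of a Solovay game as $\langle\sigma_\xi\mid\xi<\omega^\alpha\rangle$, where $\sigma_\xi$ is the set of reals played before move $\omega\cdot(\xi+1)$. This only deletes the limit terms, which are unions of earlier ones. It changes neither $\Sol$ nor (3).

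\begin{lem}\label{chains}
If $Z\in\F_\alpha$, then $Z$ contains the trace of every chain of length $\omega^\alpha$ with $Z,\alpha\in H_0$. Conversely, if for some $p$ the set $Z$ contains the trace of every chain of length $\omega^\alpha$ with $p\in H_0$, then $Z\in\F_\alpha$.
\end{lem}
\begin{proof}
Take a winning strategy for II in $H_0$. Let I play the $\lhd$-least enumeration of $\sigma_\xi$ during the $\xi$-th group of $\omega$ moves. The position before this group belongs to $H_\xi$, and hence so do the answers of II within it. So the outcome is $\vec\sigma$.

Conversely, let $H_\xi$ be the Skolem hull of $p$, $\vec H\uphar\xi$, and the moves of I in the $\xi$-th group. By bookkeeping, II can enumerate $\R\cap H_\xi$ during that group.
\end{proof}

For a chain, let $h(\xi)=\omega_1\cap\bigcup_{\eta<\xi}H_\eta$. Put $\lambda_0=0$, $\lambda_1=1$, and $\lambda_{k+1}=h(\lambda_k)$ for $k\geq 1$. These ordinals increase strictly, and $\lambda=\sup_k\lambda_k$ is the least positive fixed point of $h$. The chain is \emph{full} if its length is $\lambda$. Its $k$-th \emph{block} is the part indexed by $[\lambda_k,\lambda_{k+1})$. For $k\geq1$ this block has length $\lambda_{k+1}=\omega^{\lambda_{k+1}}$.

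Every tail of a full chain is a full chain of the same length. We also get a full chain by \emph{merging} the first $k$ blocks, that is, by replacing them with the single model that is their union. Merging leaves the later blocks unchanged.

Let $\vec\sigma$ be the trace of a full chain, and let $\sigma=\bigcup_\xi\sigma_\xi$. Define $\F^{\vec\sigma}$ as the set of pairs $(\alpha,Z)$ such that $\alpha<\lambda$, $Z$ is a set of increasing $\omega^\alpha$-sequences of countable sets of reals, each coded by a real in $\sigma$, and
\[
\langle\sigma_{\lambda_k+\xi}\mid\xi<\omega^\alpha\rangle\in Z\quad\text{for all large }k.
\]
Let $S_\gamma(\vec\sigma)=L_\gamma(\sigma)[\F^{\vec\sigma}]$, with predicates for $\sigma$ and $\F^{\vec\sigma}$. Merging does not change this structure.

\subsection{Determinacy and the sharp}

Assume (2). For a formula $\varphi(x,y,\gamma_1,\dots,\gamma_n)$ and a real $x$, we define a diagonal game $G(\varphi,x)$. It has two rules. The real $x_0$ must be a fixed code of $\omega$. For every $\beta$, the reals $x_{3\cdot\beta+1}$ and $x_{3\cdot\beta+2}$ must be the sequences of moves made in round $3\cdot\beta$ by I and by II, respectively. So the rounds $3\cdot\beta>0$, which include all limit rounds, are free, and either player can use them to make any given real appear in the run.

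The first player to break a rule loses. If no rule is broken and only finitely many blocks are nonempty, then II wins. Otherwise, call the first moves of a player in rounds $\eta_2,\eta_3,\dots$ that player's \emph{digits}. The digits of I code reals $w_\beta$ for the even $\beta<\omega\cdot(n+1)$, and those of II code $w_\beta$ for the odd ones. If some $w_\beta\notin\WO$, then the player responsible for the least such $\beta$ loses. If not, put
\[
\gamma_i=\sup\{\|w_\beta\|\mid\beta<\omega\cdot i\},\qquad \sigma_\xi=\{x_\beta\mid\beta<\omega\cdot(\xi+1)\},
\]
and define $S_\gamma(\vec\sigma)$ as above, with $\eta_{k+1}$ in the role of $\lambda_k$. Then I wins if and only if $S_{\gamma_{n+1}}(\vec\sigma)\models\varphi[x,x_3,\gamma_1,\dots,\gamma_n]$.

By (C2), the rules are Borel in the codes, and the last condition is $\mathbf\Pi^1_1$ when all $w_\beta$ are in $\WO$. So the payoff is ${<}\omega^2$-$\mathbf\Pi^1_1$ in the codes, and the game is determined.

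\begin{lem}\label{game}
Let $\tau$ be a winning strategy for I in $G(\varphi,x)$. Let $y$ be a possible value of $x_3$ when an opponent who obeys the rules plays against $\tau$. Let $\vec\sigma$ be the trace of a full chain with $\tau,x,y\in H_0$. Then there is a club $C\subseteq\omega_1$ such that $S_{\omega_1}(\vec\sigma)\models\varphi[x,y,\vec\gamma]$ for all increasing $\vec\gamma$ from $C$. The same holds for II and $\neg\varphi$.
\end{lem}
\begin{proof}
Fix any sequence of digits, and play against $\tau$ as follows. Obey the rules and arrange that $x_3=y$. In a limit round, play the digit that is due, if any, and otherwise zeros. In the other free rounds of $[\omega\cdot\xi,\omega\cdot(\xi+1))$, play the reals of $\sigma_\xi$ in their $\lhd$-least enumeration.

For $\xi<\lambda$, only finitely many digits are used before round $\omega\cdot(\xi+1)$. Hence the position before round $\omega\cdot\xi$ is in $H_\xi$, and the reals produced before round $\omega\cdot(\xi+1)$ are exactly those of $\sigma_\xi$. It follows that $\eta_2=\omega$, that $\eta_{k+1}=\lambda_k$ for $k\geq2$, and that the run stops at $\lambda$. So the run yields $\vec\sigma$ whatever our digits are, and the digits of $\tau$ depend continuously on ours.

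Let $\beta$ be an index for which $\tau$ is responsible, and let $\alpha<\omega_1$. Consider the values that $w_\beta$ takes when all our $w_{\beta'}$ with $\beta'<\beta$ code ordinals below $\alpha$. They form a $\mathbf\Sigma^1_1$ set, which is contained in $\WO$ because $\tau$ wins. By boundedness there is $\pi(\alpha)<\omega_1$ that bounds their norms, for all $\beta$ at once.

Let $C$ be the club of limit ordinals $\gamma$ closed under $\pi$ with $S_\gamma(\vec\sigma)\prec S_{\omega_1}(\vec\sigma)$. Given $\gamma_1<\dots<\gamma_{n+1}$ in $C$, let our norms $\|w_\beta\|$ increase to $\gamma_i$ as $\beta$ increases to $\omega\cdot i$. The norms played by $\tau$ below $\omega\cdot i$ then stay below $\gamma_i$. So the run defines exactly these ordinals, and $\tau$ wins it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twothree}]
Let $T$ be the set of $(\varphi,x)$ such that $\varphi$ does not mention $y$ and I wins $G(\varphi,x)$. We regard $T$ as a theory with constants for the reals and for $\omega$ indiscernibles.

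Let $\vec\sigma$ be the trace of any full chain. After merging, a given $x\in\sigma$ lies in $H_0$, and then so does a winning strategy for $G(\varphi,x)$. By Lemma \ref{game}, a club of countable ordinals are indiscernibles for $(S_{\omega_1}(\vec\sigma),x)_{x\in\sigma}$, and their theory is $T\uphar\sigma$. So $T\uphar\sigma$ is a well-founded, unbounded and remarkable Ehrenfeucht--Mostowski blueprint. Every element of $S_{\omega_1}(\vec\sigma)$ is definable from an ordinal and a real in $\sigma$, so the existential statements of $T\uphar\sigma$ are witnessed by terms in reals and indiscernibles.

A failure of any of these properties for $T$ would involve only countably many reals, and we could put those into $\sigma$. So $T$ has them all. As in the construction of $\R^\sharp$ \cite{Sol}, $T$ generates a transitive class model $S^*=L(\R)[\nu]$ with a club class of generating indiscernibles.

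We show that $\nu$ is the Solovay predicate. Let $Z\in S^*$ be a set of increasing $\omega^\alpha$-sequences, defined from a real $x$ and indiscernibles. Take a full chain with $x,\alpha\in H_0$. The same definition gives a set in $S_{\omega_1}(\vec\sigma)$, and since both models satisfy $T\uphar\sigma$, that set agrees with $Z$ on sequences coded in $\sigma$. For the same reason,
\begin{equation}\label{tail}
(\alpha,Z)\in\nu\iff\langle\sigma_{\lambda_k+\xi}\mid\xi<\omega^\alpha\rangle\in Z\text{ for all large }k.
\end{equation}

Suppose $Z\notin\F_\alpha$. By Lemma \ref{chains}, for every $p$ there is a chain of length $\omega^\alpha$ with $p\in H_0$ whose trace is not in $Z$. Build a full chain with $x,\alpha\in H_0$ in which every block after the first begins with such a chain. Then \eqref{tail} gives $(\alpha,Z)\notin\nu$. In the same way, if the complement of $Z$ is not in $\F_\alpha$, then $(\alpha,Z)\in\nu$. So one of $Z$ and its complement is in $\F_\alpha$, and by Lemma \ref{chains} only one is. Moreover $(\alpha,Z)\in\nu$ exactly when $Z\in\F_\alpha$. Thus $S^*=\Sol$, each $\mu_\alpha$ is an ultrafilter there, and the sharp for $\Sol$ exists.

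Finally, every set of reals in $\Sol$ has the form $B=\{y\mid\Sol\models\varphi[x,y,\vec c\,]\}$ with $\vec c$ indiscernibles. A winning strategy for $G(\varphi,x)$ gives a strategy for round $3$. By Lemma \ref{game}, every $y$ consistent with it is in $B$ if the strategy belongs to I, and outside $B$ if it belongs to II. So $\Sol\models\AD$.
\end{proof}

\section{A zero--one law in the Solovay-type model}\label{sec:law}

Assume (3) from now on. We add the sharp for $\Sol$ to $(V_\chi,\in,\lhd)$ as a constant, so that it belongs to every model of every chain. This does not affect Lemma \ref{chains}. Since $\Sol\models\AD$, every real has a sharp. A \emph{stem} is a countable sequence of countable sets of reals.

\begin{thm}\label{law}
Let $F\in\Sol$ assign a countable set $F(p,t)\subseteq\omega_1$ to each $p\in\HC$ and each stem $t$, so that $F(p,t)\subseteq F(p,t')$ when $t'$ extends $t$. For every formula $\varphi$ there is $B\in\Sol$ with the following property. Let $\vec H$ be a full chain with $F,p\in H_0$, let $\beta\in\omega_1\cap H_0$, and let $X=\bigcup_kF(p,\vec\sigma\uphar\lambda_k)$. Then for all uncountable cardinals $c_1<\dots<c_n$,
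\[
L[X]\models\varphi[X,\beta,c_1,\dots,c_n]\iff(p,\beta)\in B.
\]
\end{thm}
\begin{proof}
We first work in $\Sol$, with $p$ fixed. For a stem $t$, let $\alpha(t)$ be the supremum of $\|x\|$ over the reals $x$ occurring in $t$. For a set $Y$ of stems, let
\[
\partial Y=\{t\mid t^\frown u\in Y\text{ for $\mu_{\alpha(t)}$-almost all }u\}.
\]
Let $\cl(Y)$ be the least $Y'\supseteq Y$ with $\partial Y'\subseteq Y'$. The \emph{rank} of $t\in\cl(Y)$ is the stage at which $t$ enters this closure, with rank $0$ for $t\in Y$. If $Y\subseteq\partial Y$, then $\partial\cl(Y)=\cl(Y)$.

Consider the infinitary sentences built from the atoms ``$\alpha\in\dot X$,'' for ordinals $\alpha$, by negation and well-ordered disjunction. Assign a set of stems to each of them:
\[
\val{\alpha\in\dot X}=\cl\{t\mid\alpha\in F(p,t)\},\qquad
\val{\textstyle\bigvee_i\psi_i}=\cl\bigl(\textstyle\bigcup_i\val{\psi_i}\bigr),
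\]
and let $\val{\neg\psi}$ be the complement of $\val\psi$. Since the $\mu_\alpha$ are ultrafilters, induction gives $\partial\val\psi=\val\psi$.

Now fix the chain, and put $t_k=\vec\sigma\uphar\lambda_k$. Let $J$ be the class of indiscernibles of $\Sol$, and let $\mathcal X_\xi$ be the class of elements of $\Sol$ definable from members of $J\cup\sigma_\xi$. Subsets of $\HC$ in $\Sol$ are computed from the sharp and a real. Hence $\mathcal X_\xi\prec\Sol$, and $\mathcal X_\xi$ contains exactly those subsets of $\HC$ that lie in $\Sol\cap H_\xi$. The $k$-th block is a chain of length $\omega^{\alpha(t_k)}$ whose first model contains $t_k$. So Lemma \ref{chains} gives
\begin{equation}\label{step}
t_k\in\partial Y\iff t_{k+1}\in Y\qquad\text{for every set of stems }Y\in\mathcal X_{\lambda_k}.
\end{equation}
Let $\psi\mapsto\bar\psi$ be the transitive collapse of $\mathcal X=\bigcup_{\xi<\lambda}\mathcal X_\xi$. It is the identity on $\mathcal X\cap\omega_1=\lambda$.

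\begin{claim}
For $\psi\in\mathcal X_{\lambda_k}$, the set $X$ satisfies $\bar\psi$ if and only if $t_k\in\val\psi$.
\end{claim}
\begin{proof}
By \eqref{step}, the right side does not change when $k$ is increased. We use induction on $\psi$. Negation is immediate.

Let $\psi=\bigvee_i\psi_i$, so that $\bar\psi$ is the disjunction of the $\bar\psi_i$ with $i\in\mathcal X$. If $X$ satisfies one of these, then $t_l\in\val{\psi_i}\subseteq\val\psi$ for large $l$. Conversely, suppose that $t_l\in\val\psi$ for all $l\geq k$. If $t_l$ has positive rank, apply \eqref{step} to the set of stems of smaller rank. This shows that $t_{l+1}$ has smaller rank than $t_l$. So some $t_l$ has rank $0$. The least $i$ with $t_l\in\val{\psi_i}$ is in $\mathcal X_{\lambda_l}$, and by induction $X$ satisfies $\bar\psi_i$.

The same rank argument handles the atoms with $\alpha<\omega_1$. For $\alpha\geq\omega_1$ both sides are false, since $X\subseteq\lambda$.
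\end{proof}

Take cardinals $c_1<\dots<c_{n+1}$ in $J$ such that $J\cap c_i$ has order type $c_i$. The collapse fixes them. The usual recursion on the constructible hierarchy gives a sentence $\psi_\beta$ expressing $L_{c_{n+1}}[\dot X]\models\varphi[\dot X,\beta,c_1,\dots,c_n]$. This recursion is absolute, so $\psi_\beta\in\mathcal X_0$ and $\bar\psi_\beta=\psi_\beta$. Let $B$ be the set of $(p,\beta)$ such that the empty stem is in $\val{\psi_\beta}$, computed for $p$. The claim with $k=0$ proves the theorem for these cardinals. Since $X^\sharp$ exists, it follows for all uncountable cardinals.
\end{proof}

\section{A mouse from the Solovay-type model}\label{sec:mouse}

\begin{thm}\label{threeone}
In Theorem \ref{main}, (3) implies (1).
\end{thm}

If an extender of a premouse overlaps a Woodin cardinal, then its critical point is an inaccessible limit of Woodin cardinals in the corresponding active level. So an $\omega_1$-iterable non-tame premouse would give (1), and we assume that there is none. Let $K=L(\wp(\R))^{\Sol}$.

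\subsection{Suitable premice with one Woodin cardinal}

For a countable self-well-ordered set $a$, let $\Lp(a)$ be the stack of the sound $a$-premice that project to $a$ and are $\omega_1$-iterable in $K$.

\begin{thm}[Woodin; see also Steel and Sargsyan]\label{structure}
Assume $\mathsf{ZF}+\mathsf{DC}+\AD$, and that there is no $\omega_1$-iterable non-tame premouse. Then $L(\wp(\R))$ satisfies $\AD^+$, $\Theta=\theta_0$, and Mouse Capturing.
\end{thm}

For $\AD^+$ see \cite[Theorem 9.14]{Woo}, for $\Theta=\theta_0$ see \cite[Section 15]{DMATM}, and for Mouse Capturing see \cite{DMATM,Sar}. Applied in $\Sol$, the theorem shows that in $K$ every set of reals is ordinal definable from a real. It also shows that every subset of $a$ that is ordinal definable from $a$ in $K$ belongs to $\Lp(a)$.

A \emph{base} is a countable passive structure $R=J^E_\alpha(z)$, where $z$ is a real and $E$ is a sequence of extenders. We do not require it to be a premouse. Its height is $o(R)$. A passive premouse over $R$ is again regarded as a base, by concatenating the extender sequences.

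We use the standard notion of a suitable premouse with one Woodin cardinal, computed in $K$ (see \cite[Section 6]{StW}, \cite[Section 2]{HOD} or \cite[Section 1]{ST}). A \emph{window over $R$} is the part of a countable suitable $R$-premouse below its Woodin cardinal. A window $P$ over $R$ has the following properties.
\begin{itemize}
\item[(W1)] $\Lp(R)\trianglelefteq P$, and $P$ has no Woodin cardinal above $o(R)$.
\item[(W2)] In $\Lp(P)$, the ordinal $o(P)$ is Woodin, and all of its bounded subsets are in $P$.
\end{itemize}

A countable normal tree $\U$ on $P$ is \emph{guided} if each of its branches at limit stages is chosen by a $Q$-structure in $\Lp$ of the common part model. A guided tree of limit length is \emph{maximal} if $\delta(\U)$ is Woodin in $\Lp(\mathcal M(\U))$, and \emph{short} otherwise. The \emph{pseudo-iterates} of $P$ are the non-dropping last models of guided trees and the models $\mathcal M(\U)$ for maximal $\U$. If $P$ is \emph{short tree iterable}, then guided trees on $P$ can be continued at successor and short stages, and the pseudo-iterates of $P$ are windows.

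An \emph{operator} is a function $f$ on bases with $f(R)\subseteq R$. An embedding $j\colon P\to P'$ \emph{respects} $f$ if $j(f(P)\cap x)=f(P')\cap j(x)$ for all $x\in P$. A window is \emph{$f$-iterable} if every $P$ obtained from it by finitely many pseudo-iterations is short tree iterable and satisfies the following. Whenever $P'$ is a pseudo-iterate of $P$ via $\U$, the main branch of $\U$, or some cofinal non-dropping branch if $\U$ is maximal, gives an embedding $P\to P'$ that respects $f$. Pseudo-iterates of $f$-iterable windows are $f$-iterable.

\begin{thm}[Woodin]\label{onewoodin}
Assume $\AD^++V=L(\wp(\R))+\Theta=\theta_0$ and Mouse Capturing. Let $R$ be a base over $z$.
\begin{enumerate}
\item[(a)] For every operator $f$ that is ordinal definable from $z$, there is an $f$-iterable window over $R$.
\item[(b)] The simultaneous comparison of countably many short tree iterable windows over $R$ ends at a countable stage with a common pseudo-iterate.
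\end{enumerate}
\end{thm}

See \cite[Section 2]{HOD} and \cite[Theorem 1.8]{ST}, and \cite[Section 6]{StW} for the original arguments in $L(\R)$. Part (a) is usually stated for the term relation of an ordinal definable set of reals $A$. Our version is the case where $A$ is the set of codes of pairs $(P,p)$ with $p\in f(P)$.

We also use the zipper lemma of Martin and Steel (see the proof of \cite[Theorem 6.10]{Outline}).

\begin{lem}\label{zipper}
Let $b\neq c$ be cofinal non-dropping branches of a normal tree $\U$ of limit length, with last common node $\beta$. Every ordinal below $\delta(\U)$ that lies in the ranges of both $i_{\beta,b}$ and $i_{\beta,c}$ is below both critical points.
\end{lem}

\subsection{Stacks of windows}

For a base $R$ and a countable $\sigma\subseteq\R$, let $Q(R,\sigma)$ be the result of comparing all short tree iterable windows over $R$ that are coded in $\sigma$. If there are none, let it be the next $J$-level above $R$. The function $Q$ belongs to $K$.

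\begin{dfn}
Let $\vec H$ be a full chain with $R\in H_0$. The \emph{stack over $R$} along $\vec H$ is given by $R_0=R$, $R_{\xi+1}=Q(R_\xi,\sigma_\xi)$, and unions at limits. Its \emph{model} is $N=L[R_\lambda]$.
\end{dfn}

For $\xi<\lambda$ we have $R_\xi\in H_\xi$, so $o(R_\lambda)=\lambda$. The stack over $R_\xi$ along the corresponding tail of the chain is the rest of the given stack, and it has the same model.

Let $I$ be the class of uncountable cardinals, and let $c_1<c_2<\cdots$ be in $I$. Define
\[
\Th_n(R)=\{(\varphi,p)\mid p\in R,\ N\models\varphi[p,o(R),c_1,\dots,c_n]\}.
\]
Let $D(R)$ be the $<_N$-least subset of $R$ in $N\setminus R_1$, and $\emptyset$ if there is none. Apply Theorem \ref{law} with $F(R,t)$ a canonical set of ordinals coding the part of the stack determined by $t$. It shows that $\Th_n(R)$ and $D(R)$ do not depend on the chain, and that these operators are in $\Sol$. Being coded by sets of reals, they are in $K$.

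Fix a real $z$ from which they are all ordinal definable in $K$. From now on all bases are over $z$. Then $\Th_n(R)$ and $D(R)$ belong to $\Lp(R)$. A window is \emph{good} if it is $\Th_n$-iterable for all $n$.

\begin{lem}\label{stack}
In every stack and for every $\xi<\lambda$, $R_{\xi+1}$ is a good window over $R_\xi$, and every subset of $R_\xi$ in $N$ belongs to $\Lp(R_\xi)$.
\end{lem}
\begin{proof}
By Theorem \ref{onewoodin} and elementarity, $H_\xi$ contains a $\Th_n$-iterable window over $R_\xi$ for each $n$. Since $R_{\xi+1}$ is a pseudo-iterate of each of these, it is good. Next, $D(R_\xi)\in\Lp(R_\xi)\subseteq R_{\xi+1}$. By the definition of $D$, applied along the tail of the chain, every subset of $R_\xi$ in $N$ is in $R_{\xi+1}$, and hence in $\Lp(R_\xi)$ by the fullness of suitable premice.
\end{proof}

Let $R^z$ be the least base over $z$, and call a base a \emph{stage} if it is a term $R_\xi$, $\xi<\lambda$, of a stack over $R^z$. By Lemma \ref{stack}, (W1) and (W2), the model $N$ of such a stack adds no bounded subset to any $R_\xi$ with $\xi\leq\lambda$. So $N$ is a $z$-premouse. Each $o(R_{\xi+1})$ is Woodin in $N$, and no extender overlaps any $o(R_\xi)$. Thus $\lambda$ is the order type of the Woodin cardinals of $N$ below $\lambda$. Likewise, let $P$ be any window over a stage $R$. Then the model of a stack over $P$ is a $z$-premouse that adds no bounded subset to $P$, and $o(P)$ is its least Woodin cardinal above $o(R)$.

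For a base $R$, let $N(R)$ be the transitive collapse of the hull of $R\cup\{o(R)\}\cup I$ in the model of a stack over $R$. It is determined by the sets $\Th_n(R)$, so it does not depend on the chain. We write $I$ also for the collapsed indiscernibles. Along a stack, the inclusions of hulls give commuting \emph{canonical maps}
\[
N(R_\eta)\to N(R_\zeta)\to N\qquad(\eta\leq\zeta<\lambda).
\]
The canonical map on $N(R_\eta)$ is the only elementary map that fixes $R_\eta\cup\{o(R_\eta)\}$ pointwise and preserves each indiscernible.

\subsection{Main arguments}

Fix a stage $R$. For a window $P$ over $R$, let $S_n^P$ be the set of ordinals below $o(P)$ that are definable in $N(P)$ from $c_1,\dots,c_n$ and members of $R\cup\{o(R)\}$. Put
\[
\gamma_n^P=\sup S_n^P,\qquad\gamma^P=\sup_n\gamma_n^P.
\]
The set $S^P_n$ is computed from $\Th_n(P)\in\Lp(P)$, so $\gamma_n^P<o(P)$ by (W2). An iteration map $P\to P'$ that respects $\Th_n$ sends $S_n^P$ pointwise onto $S_n^{P'}$, and it respects $\Th_m$ for all $m\leq n$.

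\begin{lem}\label{branch}
Let $P$ be a good window over $R$, and let $P'$ be a pseudo-iterate of $P$ via $\U$.
\begin{enumerate}
\item[(a)] The hull of $\gamma^P\cup I$ in $N(P)$ embeds elementarily into $N(P')$, by a map that fixes $R\cup\{o(R)\}$ pointwise and preserves the indiscernibles.
\item[(b)] Suppose that $P'$ is the last model of $\U$, or that $\gamma^P=o(P)$ and $\gamma^{P'}=o(P')$. Then $\U$, applied to $N(P)$, has a main or cofinal branch whose model is $N(P')$ and whose embedding preserves the indiscernibles.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that some branch gives a map $j\colon P\to P'$ that respects every $\Th_n$. Apply that branch to $N(P)$, and call the resulting map $j$ as well. The branch model is generated by $P'\cup\{o(P')\}\cup j[I]$. If $x\in P$ and $a\in j(x)$, it satisfies $\varphi[a,o(P'),j(\vec c\,)]$ exactly when
\[
a\in j(\{v\in x\mid(\varphi,v)\in\Th_n(P)\}),
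\]
that is, when $(\varphi,a)\in\Th_n(P')$. So the branch model is $N(P')$. This proves both parts when $P'$ is the last model of $\U$.

Now let $\U$ be maximal. For each $n$ choose a cofinal branch $b_n$ that respects $\Th_n$. Let $\beta_n$ be the least node of $b_n$ with $\crit(i_{\beta_n,b_n})\geq\gamma_n^{P'}$. If $m\geq n$, then $S_n^{P'}$ is contained in the ranges of both $i_{b_n}$ and $i_{b_m}$. By Lemma \ref{zipper}, $\beta_n\in b_m$ and $\crit(i_{\beta_n,b_m})\geq\gamma_n^{P'}$. Hence $i_{b_m}$ agrees with $i_{0,\beta_n}$ on $P|\gamma_n^P$. So
\[
k=\bigcup_n i_{b_n}\uphar(P|\gamma_n^P)
\]
is a well-defined map, and it preserves membership in every $\Th_n$. It therefore extends to an embedding as in (a).

For (b), note that the first extender on $b_n$ after $\beta_n$ has critical point below $\nu(E^{\U}_{\beta_n})$. So $\nu(E^{\U}_{\beta_n})>\gamma_n^{P'}$. Since $\gamma^{P'}=\delta(\U)$, the $\beta_n$ are cofinal in $\U$. Thus $b=\bigcup_n[0,\beta_n]_{\U}$ is a cofinal non-dropping branch, and $i_b$ agrees with $k$ on $P|\gamma^P=P$. So $i_b$ maps $P$ cofinally into $P'$ and respects every $\Th_n$. The first paragraph now applies.
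\end{proof}

We do not need to know whether $\gamma^P=o(P)$ holds for all good $P$. The next proof works in either case.

\begin{lem}\label{round}
Let $\bar\delta$ be the least Woodin cardinal of $N(R)$ above $o(R)$. There is a strategy for countable normal trees on $N(R)$ based on the interval $(o(R),\bar\delta)$ with the following property. For each non-dropping iteration $i\colon N(R)\to M^*$ by this strategy there is $p\in\HC$ such that, for every stack over $R$ along a chain with $p\in H_0$, there is an elementary $k\colon M^*\to N(R_1)$ for which $k\circ i$ is the canonical map.
\end{lem}
\begin{proof}
Choose a good window $P$ over $R$, with $\gamma^P<o(P)$ if there is such a good window. Along a chain with $P\in H_0$, the window $R_1$ is a pseudo-iterate of $P$. By Lemma \ref{branch}(a), the parameters $R\cup\{o(R)\}\cup I$ have the same theory in $N(P)$ as in $N(R_1)$, and hence as in $N(R)$. So there is an elementary $\iota\colon N(R)\to N(P)$ preserving these parameters. We have $\iota(\bar\delta)=o(P)$ and $\iota[\bar\delta]=\bigcup_nS_n^P$.

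Copy trees on $N(R)$ by $\iota$ to trees $\U$ on $N(P)$, and use guided branches as long as $\U$ is short. By Lemma \ref{branch}(b), each non-dropping model of $\U$ is $N(P')$ for a pseudo-iterate $P'$ of $P$. Let $i\colon N(R)\to M^*$ be the corresponding map in the original tree, and let $\pi\colon M^*\to N(P')$ be the copy map. Since $i$ is continuous at $\bar\delta$ and copy maps commute with iteration maps,
\begin{equation}\label{range}
\pi[i(\bar\delta)]\subseteq\gamma^{P'}.
\end{equation}

Suppose that $\U$ becomes maximal. Then $\gamma^P=o(P)$. For otherwise \eqref{range} shows that $\U$ is based on $P|\gamma^P$. A cofinal branch $b$ given by $\Th_0$-iterability would then satisfy
\[
\delta(\U)\leq i_b(\gamma^P)<i_b(o(P))=\delta(\U).
\]
By the choice of $P$, it follows that every good window $P'$ over $R$ has $\gamma^{P'}=o(P')$. So Lemma \ref{branch}(b) provides a branch, which we use. After it, no extender in the image of the interval remains available to a normal tree. This defines the strategy. Its models are well-founded because they embed into those of $\U$.

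Now let $i$, $\pi$ and $P'$ be as above, possibly after a maximal tree, and take $p=P'$. If $P'\in H_0$, then $R_1$ is a pseudo-iterate of $P'$. The model $M^*$ is generated by $i(\bar\delta)\cup i[I]$. So by \eqref{range}, the range of $\pi$ lies in the hull of $\gamma^{P'}\cup I$. Let $k$ be $\pi$ followed by the embedding of this hull into $N(R_1)$ given by Lemma \ref{branch}(a). Then $k\circ i$ fixes $R\cup\{o(R)\}$ pointwise and preserves the indiscernibles, so it is the canonical map.
\end{proof}

\begin{lem}\label{iterable}
$N(R^z)$ is $\omega_1$-iterable.
\end{lem}
\begin{proof}
The Woodin cardinals of $N(R^z)$ and their limits divide its extender sequence into intervals, and no extender overlaps an endpoint. So a normal tree splits into \emph{phases}. Each phase is based on one interval of the last model of the preceding phases, and later phases use higher intervals. A phase that is followed by another one does not drop on its main branch.

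We build a chain during the iteration. At the start of a phase, let $M$ be the current model. We will have an initial segment $\vec H\uphar\zeta$ of a full chain, the stack $\langle R_\xi\mid\xi\leq\zeta\rangle$ over $R^z$ that it determines, and an elementary map
\[
\pi\colon M\to N(R_\zeta).
\]
It sends all intervals above those already used to intervals above $o(R_\zeta)$. The maps $\pi$ for different phases commute with the iteration maps and the canonical maps. We begin with $\zeta=0$ and the identity.

Suppose the first extender of a phase has been chosen. Extend $\vec H\uphar\zeta$ arbitrarily to a full chain, and follow $\pi$ by the canonical map into the model of its stack. The interval of the phase goes to $(o(R_{\zeta'}),o(R_{\zeta'+1}))$ for some $\zeta'\geq\zeta$. Keep only $\vec H\uphar\zeta'$, follow $\pi$ by the canonical map into $N(R_{\zeta'})$, and rename $\zeta'$ as $\zeta$. Now the interval of the phase is sent to the lowest interval of $N(R_\zeta)$ above $o(R_\zeta)$.

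Play the phase by copying it to $N(R_\zeta)$ and using the strategy of Lemma \ref{round}. If another phase follows, we have a last model $M'$ and a copy map $\pi'\colon M'\to M^*$. Only now do we choose $H_\zeta$, so that it contains $\vec H\uphar\zeta$ and the parameter $p$ of Lemma \ref{round}. That lemma gives $k\colon M^*\to N(R_{\zeta+1})$, and $k\circ\pi'$ is the new $\pi$. It commutes as required. In particular, it sends the top of the interval just used to $o(R_{\zeta+1})$.

At a limit of phases the tree has just one cofinal branch, and this branch does not drop. The union of the chains built so far is an initial segment $\vec H\uphar\zeta$ of a full chain. By commutativity, the branch model embeds into $N(R_\zeta)$ if the segment is proper, and into the model $N$ of the stack if the segment is full. So it is well-founded. The embedding sends the supremum of the intervals used so far to an ordinal that is at least $o(R_\zeta)$. If the segment is proper, the induction hypothesis therefore holds. If it is full, then $N$ has no extenders above $o(R_\zeta)$, so the tree cannot be continued.
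\end{proof}

It remains to remove the real $z$. For this we use the standard background construction.

\begin{thm}[Mitchell--Steel {\cite[Sections 11--12]{FSIT}}, Steel \cite{Many}; see also \cite{Res}]\label{background}
Let $W=L[\bar R]$ be an $\omega_1$-iterable proper class $z$-premouse with $\bar R$ countable. The maximal fully backgrounded construction of $W$, with background extenders from the sequence of $W$, either reaches a non-tame premouse or produces a proper class premouse in which every Woodin cardinal of $W$ is Woodin. In both cases the resulting premouse is $\omega_1$-iterable.
\end{thm}

\begin{proof}[Proof of Theorem \ref{threeone}]
We have $N(R^z)=L[\bar R]$, where $\bar\lambda=o(\bar R)$ is countable and is the order type of the Woodin cardinals below it. By Lemma \ref{iterable}, Theorem \ref{background} applies. We have excluded its first alternative. So there is an $\omega_1$-iterable premouse $L[E]$, with no extenders above $\bar\lambda$, in which the Woodin cardinals below $\bar\lambda$ have order type $\bar\lambda$.

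Let $\mathcal M$ be the sharp of $L[E]$, viewed as an active premouse. A normal tree on $\mathcal M$ consists of a tree based on $\mathcal M|\bar\lambda$, followed by a linear iteration of the top measure. A countable tree that moves $L[E]$ to a well-founded $L[E']$ moves $\mathcal M$ to the sharp of $L[E']$, which is linearly iterable. So $\mathcal M$ is $\omega_1$-iterable, and it witnesses (1).
\end{proof}

Theorems \ref{onetwo}, \ref{twothree} and \ref{threeone} together prove Theorem \ref{main}.

\end{document}
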